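\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Com}{\mathit{Com}}
\newcommand{\Ass}{\mathit{Ass}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\sus}{sus}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of stabilization for algebras of $n$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

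\begin{document}

\begin{abstract}
We give a short proof of Batanin's stabilization theorem for algebras of $n$-operads in a monoidal model category $\E$. It needs neither a standard system of simplices in $\E$ nor the assumption that $\E$ is combinatorial.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

The following prediction is due to Breen \cite{Breen} and to Baez and Dolan \cite{BD}.

\begin{hypothesis}\label{hyp}
For $n\ge k+2$, forgetting one monoidal structure is an equivalence from $(n+1)$-tuply monoidal to $n$-tuply monoidal weak $k$-categories.
\end{hypothesis}

Simpson \cite{Simpson} established a first version. Lurie \cite{HA} and Gepner and Haugseng \cite{GH} read ``$n$-tuply monoidal'' as ``algebra over the $\infty$-operad $E_n$'' and obtain equivalences of $\infty$-categories. Batanin reads it as ``algebra over a cofibrant contractible $n$-operad'' in a monoidal model category $\E$ and obtains Quillen equivalences \cite[Theorem 3.7]{Bat}. His theorem is the subject of this note.

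Batanin's proof rests on two substantial earlier results. The first, from the Batanin--Berger theory of polynomial monads, expresses derived symmetrization as a homotopy colimit over a category of trees called the classifier \cite[Theorem 8.2]{BB}. It requires a standard system of simplices in $\E$. The second identifies the classifier, up to homotopy, with a configuration space. It was obtained in \cite{SymBat} in the course of a study of the Getzler--Jones decomposition of the Fulton--MacPherson compactification. Batanin and White \cite[Theorem 14.2.1]{BW} later gave another proof, through substitudes and Bousfield localizations of categories of $n$-operads. It dispenses with the simplices but requires $\E$ to be combinatorial.

We keep Batanin's outline and replace each of the two results by a short direct argument.
\begin{itemize}
\item Each tree determines a contractible open set of configurations, and the trees whose set contains a given configuration form a category with a terminal object. This gives the homotopy type of the classifier (Proposition \ref{conf}).
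\item A weighted colimit over the classifier can be encoded by one extra colour in the operad that governs $n$-operads. The homotopy colimit formula then follows from homotopy invariance of algebras (Proposition \ref{hoco}).
\end{itemize}
No compactification, monoidal realization functor or localization is involved, and Theorem \ref{main} holds without either of the extra hypotheses on $\E$. Apart from textbook homotopy theory we quote two general results, neither of which concerns $n$-operads. One is the Seifert--van Kampen theorem for homotopy colimits. The other is the existence and homotopy invariance of semimodel structures on algebras (Theorem \ref{general}). This is used in \cite{Bat} too, though there invariance is needed for one colour only.

Several ingredients are borrowed. The trees, the domination relation and the colimit formula for symmetrization are Batanin's \cite{EHBat,SymBat}; we include proofs of what we use. Contractible sets of configurations indexed by labelled complete graphs, and their contraction one coordinate at a time, go back to Berger \cite{Berger}. The closest arguments to ours are those of Beuckelmann and Moerdijk \cite{BM} for the poset of complete graphs and of Ayala and Hepworth \cite{AH} for the poset of $n$-ordinals. Our observation is that such a cover can be indexed by the classifier itself. Lemma \ref{flat} is a coloured instance of Fresse's invariance theorem for right modules \cite[Chapter 15]{Fresse}.

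\section{Higher operads and their symmetrization}

In this section $(\E,\otimes,e)$ is a cocomplete closed symmetric monoidal category and $1\le n\le\infty$.

\subsection{Ordinals and operads}

The \emph{levels} are the integers $0,\dots,n-1$ if $n$ is finite, and the integers $p\le0$ if $n=\infty$. An \emph{$n$-ordinal} $T$ is a finite set $|T|$ with an irreflexive relation $<_p$ for each level $p$, subject to two conditions. For $a\ne b$, exactly one of the statements $a<_pb$, $b<_pa$ holds as $p$ ranges over the levels. If $a<_pb<_qc$, then $a<_{\min(p,q)}c$. The union of the relations is a linear order. So isomorphisms of $n$-ordinals are unique, and we use them as identifications. The one-point $n$-ordinal is denoted $U$.

Put $T(a,b)=(p,+)$ if $a<_pb$ and $T(a,b)=(p,-)$ if $b<_pa$. Order these labels by
\[
(p,\epsilon)\le(q,\epsilon')\iff p<q\ \text{ or }\ (p,\epsilon)=(q,\epsilon').
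\]
A \emph{morphism} $f\colon T\to S$ is a map of sets with $T(a,b)\le S(fa,fb)$ whenever $fa\ne fb$. Its fibres $T_s$, for $s\in|S|$, are again $n$-ordinals.

An \emph{$n$-operad} $A$ consists of objects $A(T)$, a unit $e\to A(U)$, and a multiplication
\[
m_f\colon A(S)\otimes\bigotimes_{s}A(T_s)\longrightarrow A(T)
\]
for each morphism $f\colon T\to S$. For $g\colon S\to R$, with $f_r\colon T_r\to S_r$ the induced morphisms of fibres over $R$, we require
\[
m_f\circ(m_g\otimes1)=m_{gf}\circ\Bigl(1\otimes\bigotimes_r m_{f_r}\Bigr).
\]
The two unit laws say that the multiplications for $1_T$ and for $T\to U$ become the identity of $A(T)$ when units are inserted.

We index symmetric operads by finite sets, so that they have a multiplication for every map of finite sets. A symmetric operad $B$ then gives an $n$-operad $\des_nB$ with $(\des_nB)(T)=B(|T|)$. Let $\Com$ be the symmetric operad with all components $e$, and put $\Ass_n=\des_n\Com$. An \emph{algebra} of an $n$-operad $A$ is an object $X$ with a morphism $A\to\des_n\mathcal{E}nd_X$.

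\subsection{Trees}

A \emph{tree on} a finite set $I$ is a finite rooted tree whose leaves are labelled bijectively by $I$, with an $n$-ordinal structure $S_v$ on the set of incoming edges of each vertex $v$. This set may have any size, including zero. We allow the \emph{trivial} tree, which has one leaf and no vertex. Trees have no automorphisms, and we identify isomorphic ones. An $n$-ordinal is regarded as a tree with one vertex, a \emph{corolla}.

Given $f\colon I\to K$, a tree $\rho$ on $K$ and trees $\tau_k$ on $f^{-1}(k)$, grafting yields a tree $\rho(\tau_k)$ on $I$. Every nontrivial tree is uniquely of the form $S(\tau_s)$ with $S$ a corolla.

The paths from distinct leaves $a,b$ of $\tau$ to the root first meet at some vertex $v$, arriving by edges $s,t$. Put $\tau(a,b)=S_v(s,t)$. We write $\tau'\le\tau$, and say that $\tau$ \emph{dominates} $\tau'$, if $\tau'(a,b)\le\tau(a,b)$ for all $a\ne b$. For an $n$-ordinal $T$ on $I$, the definitions give
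\begin{equation}\label{dom}
T\le S(\tau_s)\iff f\colon T\to S\text{ is a morphism and }T_s\le\tau_s\text{ for all }s.
\end{equation}

\begin{defin}
The \emph{classifier} $\T_n(I)$ is the category whose objects are the trees on $I$. A morphism $\sigma\colon\tau\to\tau'$ is a family of trees $\rho_v\ge S_v$, one for each vertex $v$ of $\tau'$, whose substitution into these vertices produces $\tau$. Composition is iterated substitution.
\end{defin}

If there is a morphism $\tau\to\tau'$, then $\tau'\le\tau$, since $\tau'(a,b)=S_v(s,t)\le\rho_v(s,t)=\tau(a,b)$. In particular composition is well defined. A morphism from $\tau$ to a corolla $T$ is a single tree $\rho\ge T$, which must be $\tau$. Hence
\begin{equation}\label{terminal}
T\text{ is terminal in the full subcategory }\{\tau:\tau\ge T\}\text{ of }\T_n(|T|).
\end{equation}

For a family of objects $A(T)$, put $A[\tau]=\bigotimes_vA(S_v)$. The next lemma is the general associative law for $n$-operads; compare \cite[Section 12]{BB}.

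\begin{lem}\label{assoc}
An $n$-operad structure on $A$ is the same as a family of maps $\mu_{\tau,T}\colon A[\tau]\to A(T)$, for $T\le\tau$, such that $\mu_{T,T}=1$ and
\begin{equation}\label{subst}
\mu_{\tau,T}=\mu_{\tau',T}\circ A[\sigma],\qquad\text{where }A[\sigma]=\bigotimes_v\mu_{\rho_v,S_v},
\end{equation}
for every $\sigma=(\rho_v)\colon\tau\to\tau'$ and $T\le\tau'$. In particular an $n$-operad defines functors $A[-]\colon\T_n(I)\to\E$.
\end{lem}

\begin{proof}
Given an $n$-operad, let $\mu$ be the unit on the trivial tree. Using \eqref{dom}, put $\mu_{S(\tau_s),T}=m_f\circ(1\otimes\bigotimes_s\mu_{\tau_s,T_s})$. The first unit law gives $\mu_{T,T}=1$. For $f\colon T\to S$, $\rho\ge S$ and $\tau_s\ge T_s$, we claim that
\begin{equation}\label{graft}
\mu_{\rho(\tau_s),T}=m_f\circ\Bigl(\mu_{\rho,S}\otimes\bigotimes_s\mu_{\tau_s,T_s}\Bigr).
\end{equation}
For trivial $\rho$ this is the second unit law. Let $\rho=R(\rho_r)$, with associated morphism $g\colon S\to R$. By induction, the left side is $m_{gf}\circ(1\otimes\bigotimes_rm_{f_r})$ applied to the maps $\mu_{\rho_r,S_r}$ and $\mu_{\tau_s,T_s}$. Associativity turns this into the right side.

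Now \eqref{subst} follows by induction on $\tau'$, the trivial case being clear. If $\tau'=S(\tau'_s)$, then $\tau=\rho(\tau_s)$, where $\rho$ is the tree substituted at the root and the rest of $\sigma$ consists of morphisms $\tau_s\to\tau'_s$. Apply \eqref{graft} and the inductive hypothesis.

Conversely, given $\mu$, take its value on the trivial tree as the unit and put $m_f=\mu_{S(T_s),T}$. By \eqref{subst}, both sides of the associative law equal $\mu_{R(S_r(T_s)),T}$, both unit laws reduce to $\mu_{T,T}=1$, and $\mu$ obeys the recursion above.
\end{proof}

\subsection{The classifier and its homotopy type}

\begin{lem}\label{sym}
The functor $\des_n$ has a left adjoint, the \emph{symmetrization}, given by
\[
(\sym_nA)(I)=\colim_{\T_n(I)}A[-].
\]
The algebras of $A$ and of $\sym_nA$ form isomorphic categories.
\end{lem}

\begin{proof}
Call the colimit $Q(I)$. Grafting is functorial, $A[\rho(\tau_k)]=A[\rho]\otimes\bigotimes_kA[\tau_k]$, and $\otimes$ preserves colimits in each variable. So grafting makes $Q$ a symmetric operad, with unit given by the trivial tree. The corollas give maps $A(T)\to Q(|T|)$. These form a morphism $A\to\des_nQ$, because $A[-]$ sends $S(T_s)\to T$ to $m_f$ and sends the morphism from the trivial tree to $U$ to the unit.

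Let $u\colon A\to\des_nB$ be a morphism. Define $u_\tau\colon A[\tau]\to B(I)$ by applying $u$ at each vertex and composing in $B$ along $\tau$. Since $u\circ\mu_{\rho,S}=u_\rho$, associativity in $B$ shows that the $u_\tau$ form a cocone. They respect grafting, so they give a morphism $Q\to B$ extending $u$. It is unique because every tree is built from corollas by grafting.

Taking $B=\mathcal{E}nd_X$ identifies the algebra structures on $X$. The algebra morphisms agree because each $u_\tau$ is a composite of operations of $A$.
\end{proof}

Let $\Conf_I(\RR^n)$ be the space of injections $I\to\RR^n$. We use the following form of the Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA}. Let $c\mapsto V_c$ be a functor from a small category $\C$ to the poset of open subsets of a space $X$. If, for every $x\in X$, the full subcategory $\{c:x\in V_c\}$ has weakly contractible nerve, then $\hocolim_\C\Sing V_c\to\Sing X$ is a weak equivalence.

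\begin{pro}\label{conf}
For finite $n$, the nerve $N\T_n(I)$ is weakly equivalent to $\Conf_I(\RR^n)$, and so is $(n-2)$-connected. The nerve $N\T_\infty(I)$ is weakly contractible.
\end{pro}

\begin{proof}
Let $n$ be finite, and write a configuration as $x=(x^0,\dots,x^{n-1})$ with $x^p\colon I\to\RR$. It defines an $n$-ordinal $T_x$ on $I$: we have $a<_pb$ if $p$ is the first coordinate in which $x(a)$ and $x(b)$ differ, and $x^p(a)<x^p(b)$. Put
\[
V_\tau=\{x:T_x\le\tau\}.
\]
Explicitly, $x\in V_\tau$ if and only if, whenever $\tau(a,b)=(p,+)$,
\begin{equation}\label{cond}
x^r(a)\ne x^r(b)\text{ for some }r<p,\qquad\text{or}\qquad x^p(a)<x^p(b).
\end{equation}
Thus $V_\tau$ is open. These conditions also force $x$ to be injective.

We show that $V_\tau$ is contractible. The pairs $(a,b)$ for which $\tau(a,b)$ has sign $+$ form a linear order on $I$, the left-to-right order of the leaves. Choose $\ell\colon I\to\RR$ strictly increasing for this order. For $q=n-1,\dots,0$ in turn, move $x^q$ along a straight line to $\ell$. Each condition \eqref{cond} survives stage $q$:
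\begin{itemize}
\item if $p<q$, it does not involve $x^q$;
\item if $p=q$, its first alternative does not involve $x^q$, and its second is a convex condition satisfied by $\ell$;
\item if $p>q$, it holds because $x^p$ already equals $\ell$.
\end{itemize}
This contracts $V_\tau$ to its point $(\ell,\dots,\ell)$.

A morphism $\tau\to\tau'$ gives $V_{\tau'}\subseteq V_\tau$, so $V$ is a functor on $\T_n(I)^{op}$. The trees with $x\in V_\tau$ are those with $\tau\ge T_x$. By \eqref{terminal} they form a category with contractible nerve. We obtain weak equivalences
\[
N\T_n(I)\simeq\hocolim_\tau\ast\ \longleftarrow\ \hocolim_\tau\Sing V_\tau\ \longrightarrow\ \Sing\Conf_I(\RR^n).
\]
The last space is the complement of finitely many linear subspaces of codimension $n$ in $(\RR^n)^I$. It is $(n-2)$-connected by general position.

Finally, subtracting $n-1$ from all levels identifies $\T_n(I)$ with the full subcategory of $\T_\infty(I)$ on the trees that use only levels $>-n$. So $N\T_\infty(I)$ is an increasing union of the $(n-2)$-connected simplicial sets $N\T_n(I)$.
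\end{proof}

\section{Stabilization}

From now on $\E$ is a cofibrantly generated symmetric monoidal model category with cofibrant unit $e$.

\subsection{Model structures on operads and algebras}

A coloured operad in $\E$ is \emph{$\Sigma$-cofibrant} if the map to it from the initial operad with the same colours is a projective cofibration of symmetric collections. This holds, for example, if its components are coproducts of cofibrant objects, the symmetric groups permute the summands freely, and the units are inclusions of summands. In the semimodel structures below, weak equivalences and fibrations are defined componentwise.

\begin{theorem}\label{general}\leavevmode
\begin{enumerate}
\item[(i)] The algebras of a $\Sigma$-cofibrant coloured operad form a semimodel category, and cofibrant algebras have cofibrant components \cite[Theorem 6.3.1]{WY}.
\item[(ii)] A morphism $\phi$ between $\Sigma$-cofibrant operads with the same colours induces a Quillen adjunction $\phi_!\dashv\phi^*$ on algebras. It is a Quillen equivalence if $\phi$ is a weak equivalence. See \cite[Theorem 12.5.A]{Fresse} and, for several colours, \cite[Theorem A.9]{GRSO}.
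\item[(iii)] Symmetric operads form a semimodel category, and cofibrant symmetric operads are $\Sigma$-cofibrant \cite[Section 12.2]{Fresse}, \cite{Spitzweck}.
\end{enumerate}
\end{theorem}

The functor $\phi^*$ preserves all weak equivalences. So if $\phi$ in (ii) is a weak equivalence, the unit $X\to\phi^*\phi_!X$ is a weak equivalence for every cofibrant algebra $X$.

By Lemma \ref{assoc}, $n$-operads are the algebras of the following operad $P$. Its colours are the $n$-ordinals. The object $P(S_1,\dots,S_r;T)$ is a coproduct of copies of $e$, one for each tree $\tau\ge T$ with a numbering of its vertices by $1,\dots,r$ such that vertex $i$ carries $S_i$. Composition is substitution. The symmetric groups act freely by renumbering, so $P$ is $\Sigma$-cofibrant.

Thus $n$-operads form a semimodel category whose cofibrant objects have cofibrant components. Since $\des_n$ preserves fibrations and trivial fibrations, $\sym_n$ preserves cofibrant objects.

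\subsection{Symmetrization as a homotopy colimit}

For functors $W\colon\C^{op}\to\E$ and $X\colon\C\to\E$, let $W\otimes_\C X$ be the coend of $W(c)\otimes X(c)$.

\begin{lem}\label{flat}
Let $A$ be a cofibrant $n$-operad and put $\T=\T_n(I)$. Let $W\to W'$ be an objectwise weak equivalence of objectwise cofibrant functors $\T^{op}\to\E$. Then $W\otimes_\T A[-]\to W'\otimes_\T A[-]$ is a weak equivalence.
\end{lem}

\begin{proof}
Enlarge $P$ to an operad $P_W$ with one new colour $\ast$. Put
\[
P_W(S_1,\dots,S_r;\ast)=\coprod_\tau W(\tau),
\]
where $\tau$ runs over the trees on $I$ with numbered vertices carrying $S_1,\dots,S_r$. Put $P_W(\ast;\ast)=e$, and let all other components with an input $\ast$ be initial. Substituting operations of $P$ into the vertices of $\tau'$ gives a morphism $\tau\to\tau'$, and composition in $P_W$ is the induced map $W(\tau')\to W(\tau)$. Renumbering permutes the summands freely. So $\phi\colon P_W\to P_{W'}$ is a weak equivalence of $\Sigma$-cofibrant operads.

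A $P_W$-algebra is an $n$-operad $B$, an object $X$, and maps $W(\tau)\otimes B[\tau]\to X$ compatible with substitution. These maps amount to a single map $W\otimes_\T B[-]\to X$. Forgetting $X$ is therefore a right Quillen functor with left adjoint
\[
L_WB=(B,\ W\otimes_\T B[-]).
\]
Hence $L_WA$ is cofibrant. Also $\phi_!L_W\cong L_{W'}$, since their right adjoints agree. By Theorem \ref{general}(ii), the unit $L_WA\to\phi^*L_{W'}A$ is a weak equivalence. Its component at $\ast$ is the map in the statement.
\end{proof}

We recall some standard facts from \cite[Chapters 16, 17 and 19]{Hirschhorn}. Choose a cosimplicial frame $\delta$ on $e$, that is, a Reedy cofibrant cosimplicial object with $\delta^0=e$ and all $\delta^m\to e$ weak equivalences. Frames exist in every model category. Realization $K\mapsto|K|_\delta$ is a left Quillen functor from simplicial sets to $\E$. Its right adjoint sends a fibrant $Z$ to the homotopy function complex $\widetilde\E(e,Z)$. The Bousfield--Kan formula
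\[
\hocolim_\C X=|N(-/\C)|_\delta\otimes_\C X
\]
preserves objectwise weak equivalences of objectwise cofibrant diagrams. It sends the constant diagram $e$ to $|N\C|_\delta$.

\begin{pro}\label{hoco}
For a cofibrant $n$-operad $A$, the canonical map
\[
\hocolim_{\T_n(I)}A[-]\longrightarrow\colim_{\T_n(I)}A[-]=(\sym_nA)(I)
\]
is a weak equivalence.
\end{pro}

\begin{proof}
Each category $\tau/\T_n(I)$ has an initial object, so $|N(\tau/\T_n(I))|_\delta\to e$ is a weak equivalence of cofibrant objects. Apply Lemma \ref{flat}.
\end{proof}

\subsection{The stabilization theorem}

Choose trivial fibrations $G_n\to\Ass_n$ and $E\to\Com$ with $G_n$ and $E$ cofibrant. Let $B_n(\E)$ and $E_\infty(\E)$ be the categories of algebras of $G_n$ and of $E$. By Lemma \ref{sym}, $B_n(\E)$ is also the category of algebras of the cofibrant symmetric operad $Q_n=\sym_nG_n$. So both are semimodel categories. Let $\pi_n\colon Q_n\to\Com$ be adjoint to $G_n\to\Ass_n$.

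For finite $n$, fix $0\le p\le n$. The $p$-th \emph{suspension} $\sus$ turns an $n$-ordinal into an $(n+1)$-ordinal by renumbering the levels along the increasing injection that omits $p$. Restriction $\sus^*$ along it preserves trivial fibrations and satisfies $\sus^*\des_{n+1}=\des_n$. Since $G_n$ is cofibrant, we can choose a morphism $i\colon G_n\to\sus^*G_{n+1}$ over $\Ass_n$. It induces the forgetful functor $i^*\colon B_{n+1}(\E)\to B_n(\E)$. All these choices are arbitrary.

Call $\E$ \emph{$k$-truncated} if the homotopy groups of its homotopy function complexes vanish above degree $k$, at every base point.

\begin{theorem}\label{main}
Let $\E$ be a cofibrantly generated symmetric monoidal model category with cofibrant unit.
\begin{enumerate}
\item[(a)] For $2\le n<\infty$ there is a commutative triangle of Quillen adjunctions, with left adjoints
\[
i_!\colon B_n(\E)\to B_{n+1}(\E),\qquad B_{n+1}(\E)\to E_\infty(\E),\qquad B_n(\E)\to E_\infty(\E).
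\]
\item[(b)] There is a Quillen equivalence between $B_\infty(\E)$ and $E_\infty(\E)$.
\item[(c)] If $\E$ is $k$-truncated and $n\ge k+2$, the three adjunctions in \textup{(a)} are Quillen equivalences.
\end{enumerate}
\end{theorem}

\begin{proof}
The composite $G_n\to\sus^*G_{n+1}\to\des_nQ_{n+1}$ is adjoint to a morphism $\bar\imath\colon Q_n\to Q_{n+1}$ over $\Com$, and $i^*$ is restriction along $\bar\imath$. Lift $\pi_{n+1}$ to $j\colon Q_{n+1}\to E$. The morphisms $\bar\imath$, $j$ and $j\bar\imath$ form a commutative triangle of cofibrant operads over $\Com$. By Theorem \ref{general} this proves (a). In the same way, lift $\pi_\infty$ to $Q_\infty\to E$.

By two out of three and Theorem \ref{general}(ii), parts (b) and (c) follow once we show that $\pi_n$ is a weak equivalence when $n=\infty$, and when $\E$ is $k$-truncated and $n\ge\max(k+2,2)$.

Fix a finite set $I$. The maps $G_n[\tau]\to e$ are tensor products of weak equivalences between cofibrant objects, hence weak equivalences. By the proof of Lemma \ref{sym}, they form the cocone that defines $\pi_n$. So we have a commutative square
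\[
\begin{CD}
\hocolim_{\T_n(I)}G_n[-] @>{\sim}>> |N\T_n(I)|_\delta\\
@V{\sim}VV @VVV\\
Q_n(I) @>{\pi_n}>> e
\end{CD}
\]
whose left side is a weak equivalence by Proposition \ref{hoco}. It remains to show that the right side is one.

For $n=\infty$ this holds because $N\T_\infty(I)$ is weakly contractible. For finite $n$, let $Z$ be fibrant and put $Y=\widetilde\E(e,Z)$. By adjunction, the map $[e,Z]\to[\,|N\T_n(I)|_\delta,Z]$ in the homotopy category of $\E$ is the map
\[
[\Delta^0,Y]\longrightarrow[N\T_n(I),Y].
\]
The Kan complex $Y$ has no homotopy above degree $n-2$, and $N\T_n(I)$ is $(n-2)$-connected by Proposition \ref{conf}. So this map is bijective, by obstruction theory. As $Z$ was arbitrary, $|N\T_n(I)|_\delta\to e$ is a weak equivalence.
\end{proof}

Rezk's model category $\Theta_mSp_k$ of $(m+k,m)$-categories is cartesian, cofibrantly generated and $(m+k)$-truncated, and its objects are cofibrant; see \cite{Rezk} and \cite[Section 3]{Bat}. We thus recover Batanin's application.

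\begin{corol}
For $m,k\ge0$ and $n\ge m+k+2$, the forgetful functor from $B_{n+1}(\Theta_mSp_k)$ to $B_n(\Theta_mSp_k)$ induces an equivalence of homotopy categories. For $k=0$ this is Hypothesis \ref{hyp} for Rezk's weak $m$-categories.
\end{corol}

\begin{remark}
Theorem \ref{main} also holds for constant-free operads, those whose nullary component is initial. Use only nonempty sets, surjections, and trees in which every vertex has an incoming edge, and make $\Com(\emptyset)$ initial. The proofs are unchanged. In particular the terminal corolla $T_x$ in Proposition \ref{conf} is still available. Constant-free symmetric operads are the algebras of a coloured operad with free symmetric group actions, so they form a semimodel category. Their inclusion into all symmetric operads is left adjoint to discarding arity zero, which preserves trivial fibrations. Hence the cofibrant ones are again $\Sigma$-cofibrant.
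\end{remark}

\end{document}
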